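\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Setup}[Theorem]{Setup}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\ehk}{e_{HK}}
\DeclareMathOperator{\eh}{e}
\DeclareMathOperator{\rsig}{s_{rat}}
\DeclareMathOperator{\csig}{s_{rel}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
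\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ul}{\underline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Uniform stability of Hilbert--Kunz multiplicity and F-rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 13D40, 13H15, 14B05}

\begin{abstract}
We prove that a perturbation of order $N$ of a regular sequence in a Cohen--Macaulay local ring of prime characteristic changes the Hilbert--Kunz multiplicity and the F-rational signature of the quotient by at most $C/N$. The constant $C$ is explicit and depends only on the dimension and the multiplicity of the quotient, and the order $1/N$ is optimal. The rings need not be reduced or F-finite. The same estimate holds for any two Cohen--Macaulay local rings of equal dimension that agree modulo the $N$-th powers of their maximal ideals. In an arbitrary local ring, we determine the parameter sequences at which the Hilbert--Kunz multiplicity is $\m$-adically continuous.
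\end{abstract}

\maketitle

\section{Introduction}

An isolated hypersurface singularity is determined by finitely many terms of its equation \cite{Samuel}. For other singularities a truncation loses information, and one wants to know how much. The Hilbert function of a quotient by a filter regular sequence survives every sufficiently fine perturbation of the sequence \cite{SrinivasTrivedi,MQS}. The invariants defined by Frobenius are more sensitive: the Hilbert--Kunz multiplicity of the surface $uv+w^N=0$ is $2-1/N$, so it detects terms of every order. The purpose of this article is to show that, up to a constant depending on dimension and multiplicity, no Cohen--Macaulay singularity is more sensitive than this one.

N\'u\~nez-Betancourt asked whether $f\mapsto\ehk(R/(f))$ is $\m$-adically continuous on a regular local ring $(R,\m)$; see \cite[Question~1.1]{PS}. Polstra and Smirnov \cite[Theorem~1.3]{PS} proved continuity at those regular sequences of an F-finite Cohen--Macaulay ring whose quotient is analytically reduced. Under the same hypotheses, De Stefani and Smirnov \cite[Theorem~A and Section~3]{DS} proved continuity of the F-rational signature $\rsig$ and of its relative version $\csig$ (Definition~\ref{def sig}), and deduced that F-rationality is $\m$-adically stable. Among the four basic classes of F-singularities, it is the only one that is stable in general. Counterexamples for strong F-regularity and F-purity are given in \cite{DS}, and F-injectivity is not stable by \cite[Theorem~B]{DS}, since Schwede and Simpson showed that it does not deform \cite{SchwedeSimpson}.

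The estimates behind these continuity theorems involve the characteristic and the discriminant of a Noether normalization. The discriminant vanishes if the quotient is not generically reduced, and its order is unbounded already among surfaces of multiplicity two. Better explicit bounds are requested in \cite[Section~6]{DS}. Our first result removes both the hypotheses and these dependencies. For a local ring of dimension $d$ and multiplicity $e$, put
\begin{equation}\label{constants}
\tau=\begin{cases} e&\text{if the residue field is infinite,}\\ e^{2^d}&\text{otherwise,}\end{cases}
\qquad\quad C(d,e)=2\tau(\tau+d-1)\,e^5\,3^{e^2}.
\end{equation}
The second value of $\tau$ may be used for every residue field.

\begin{Theoremx}[see Corollary~\ref{cor perturbation}]\label{thmA}
Let $(R,\m)$ be a Cohen--Macaulay local ring of characteristic $p>0$, and let $\ul x=x_1,\dots,x_c$ be a regular sequence such that $R/(\ul x)$ has dimension $d\geq1$ and multiplicity $e$. Let $\Phi$ be one of $\ehk$, $\rsig$, $\csig$. Then
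\[
\bigl|\Phi(R/(\ul x))-\Phi(R/(\ul x+\ul\delta))\bigr|\leq\frac{C(d,e)}{N}
\]
for all $N>\tau$ and all $\delta_1,\dots,\delta_c\in\m^N$. If $R/(\ul x)$ is excellent and F-rational, then $R/(\ul x+\ul\delta)$ is F-rational as soon as $N>C(d,e)/\rsig(R/(\ul x))$.
\end{Theoremx}

In particular, the question of N\'u\~nez-Betancourt has a positive answer at every nonzero $f\in\m$, including those with multiple factors. Both the order $1/N$ and the linear dependence of the threshold on $1/\rsig$ are optimal (Example~\ref{ex sharp}). We omit the case $d=0$, in which $(\ul x+\ul\delta)=(\ul x)$ for $N>e$.

The ambient ring plays no role in Theorem~\ref{thmA}, which is a special case of a statement about truncations.

\begin{Theoremx}[see Theorems~\ref{thm CM}, \ref{thm general} and~\ref{thm signature}]\label{thmB}
Let $(R,\m)$ and $(S,\n)$ be local rings of characteristic $p>0$ and dimension $d\geq1$ such that $R/\m^N\cong S/\n^N$. Let $e$ be the multiplicity of $R$.
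\begin{enumerate}
\item If $R$ and $S$ are Cohen--Macaulay and $N>\tau$, then $|\Phi(R)-\Phi(S)|\leq C(d,e)/N$ for $\Phi=\ehk,\rsig,\csig$.
\item In general, there are $C$ and $N_0$, depending only on $R$, such that if $N\geq N_0$ and $S$ has multiplicity $e$, then $|\ehk(R)-\ehk(S)|\leq C/N$.
\end{enumerate}
\end{Theoremx}

Outside the Cohen--Macaulay case, the strongest earlier result known to us is due to Cox-Steib \cite[Theorem~A.2]{CoxSteib}. He proves continuity of the Hilbert--Kunz multiplicity at $\ul x$ when $R$ is F-finite, the completion of $R/(\ul x)$ is equidimensional and generically reduced, and the Koszul homology $H_1(\ul x;R)$ has smaller dimension than $R/(\ul x)$. We show that the last condition alone is sufficient, and that it is necessary.

\begin{Theoremx}[see Theorem~\ref{thm iff}]\label{thmC}
Let $(R,\m)$ be a local ring of characteristic $p>0$, and let $\ul x$ be part of a system of parameters with $d=\dim R/(\ul x)\geq1$. The function $\ul\delta\mapsto\ehk(R/(\ul x+\ul\delta))$ is $\m$-adically continuous at $0$ if and only if $\dim H_1(\ul x;R)<d$. In that case it varies by $O(1/N)$ on perturbations of order $N$.
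\end{Theoremx}

As in \cite{PS,CoxSteib}, we view the two rings as finite algebras over one power series ring $A$. Those papers then derive continuity from uniform convergence of Hilbert--Kunz functions, whereas we compare the limits directly. Over a finite extension of $A$, each Hilbert--Kunz multiplicity becomes a sum over the sheets of the covering. At every valuation the sheets of the two coverings can be matched to high order, but the matching depends on the valuation. The inclusion--exclusion estimate of Section~\ref{sec lengths} bounds the error caused by the lack of a single matching. Reversing the usual order of deduction, we then obtain an explicit rate of convergence for the Hilbert--Kunz function of every complete intersection (Corollary~\ref{cor CI}).

\section{General relations between lengths}\label{sec lengths}

All rings are Noetherian of prime characteristic $p$ unless stated otherwise, $q$ is a power of $p$, and $\lambda$ denotes length. In this section $B$ is any such ring. For a principal ideal, the first lemma rests on the concavity of $j\mapsto\lambda(W/u^jW)$, a familiar tool in Hilbert--Kunz theory (compare \cite{BST}).

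\begin{Lemma}\label{lem small}
Let $W$ be a $B$-module of finite length, let $\fa=(u_1,\dots,u_s)$, and let $K\subseteq\fa^{[q]}W$ be a submodule with $\fa^mK=0$. Then $\lambda(K)\leq\frac{sm}{q}\lambda(W)$.
\end{Lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Put $u=u_1$. Multiplication by $u$ shows that the numbers $\lambda(u^jW/u^{j+1}W)$ do not increase with $j$. Hence each of them is at most $\lambda(W)/q$ once $j\geq q$. The kernel and the cokernel of $u^m$ on $u^qW$ have the same length, so
\[
\lambda(K\cap u^qW)\leq\lambda(0:_{u^qW}u^m)=\lambda(u^qW/u^{q+m}W)\leq\frac mq\lambda(W).
\]
The image of $K$ in $W/u^qW$ lies in $(u_2^q,\dots,u_s^q)(W/u^qW)$. By induction its length is at most $\frac{(s-1)m}{q}\lambda(W)$.
\end{proof}

Fix $q$ and a finite family of ideals $(\fa_\omega)_{\omega\in\Omega}$, each generated by $s$ elements. For subsets $T,U\subseteq\Omega$ and a module $M$ of finite length, set
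\[
\fa_U=\prod_{\omega\in U}\fa_\omega,\qquad \fb_T=\sum_{\omega\in T}\fa_\omega^{[q]},\qquad
\Delta_U(M)=\sum_{T\subseteq U}(-1)^{|T|}\lambda(M/\fb_TM).
\]

\begin{Proposition}\label{prop IE}
Let $M$ be a $B$-module of finite length.
\begin{enumerate}
\item We have $\lambda(M)=\sum_{U\subseteq\Omega}\Delta_U(M/\fb_{\Omega\smallsetminus U}M)$.
\item If $U\neq\emptyset$ and $\fa_U^mM=0$, then $|\Delta_U(M)|\leq|U|\,2^{|U|-1}\,\frac{sm}{q}\,\lambda(M)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) The right-hand side is the sum of $(-1)^{|T|}\lambda(M/\fb_VM)$ over all pairs $T\subseteq U$, where $V=T\cup(\Omega\smallsetminus U)$. For a given $V$, every subset $T\subseteq V$ occurs exactly once. The signs cancel unless $V=\emptyset$.

(2) Write $U=\{1,\dots,h\}$ and $M_j=M/(\fa_1\cdots\fa_j)^mM$, so that $M_0=0$ and $M_h=M$. Fix $j\geq1$. For $T\subseteq U\smallsetminus\{j\}$, let $W_T=M_j/\fb_TM_j$, and let $K_T$ be the kernel of the surjection $W_T\to M_{j-1}/\fb_TM_{j-1}$. Then $K_T$ is the image of $\ker(M_j\to M_{j-1})$, so $\fa_j^mK_T=0$. Pairing $T$ with $T\cup\{j\}$ gives
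\[
\Delta_U(M_j)=\sum_{T\subseteq U\smallsetminus\{j\}}(-1)^{|T|}\lambda\bigl(\fa_j^{[q]}W_T\bigr).
\]
The same formula holds for $M_{j-1}$, with $W_T/K_T$ in place of $W_T$. Therefore
\[
\Delta_U(M_j)-\Delta_U(M_{j-1})=\sum_{T\subseteq U\smallsetminus\{j\}}(-1)^{|T|}\lambda\bigl(K_T\cap\fa_j^{[q]}W_T\bigr).
\]
By Lemma~\ref{lem small}, each of these $2^{h-1}$ lengths is at most $\frac{sm}q\lambda(M)$. Now sum over $j$.
\end{proof}

\section{Comparison over a Noether normalization}\label{sec comparison}

In this section we show that congruent characteristic polynomials force Hilbert--Kunz multiplicities to be close.

We first recall some standard facts. Let $M$ be a finitely generated module of dimension at most $d$ over a local ring, and let $I$ be an ideal of finite colength, possibly the unit ideal. By \cite{Monsky}, the limit
\[
\ehk(I;M)=\lim_{q\to\infty}q^{-d}\lambda(M/I^{[q]}M)
\]
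exists and is additive on short exact sequences. For proper $I$ it is positive exactly when $\dim M=d$. If $I$ is a parameter ideal of a $d$-dimensional ring, it equals the Hilbert--Samuel multiplicity. When $M$ is the ring itself we write $\ehk(I)$. We write $\ehk(R)=\ehk(\m)$ and denote the multiplicity of $R$ by $\eh(R)$. One has $\ehk(R)\leq\eh(R)$.

Throughout the section, $k$ is an algebraically closed field of characteristic $p$, $d\geq1$, and
\[
A=k[[Y_1,\dots,Y_d]],\qquad\q=(Y_1,\dots,Y_d),\qquad K=\operatorname{Frac}A,\qquad P=A[Z_1,\dots,Z_s].
\]
Let $E$ be a $P$-module that is finitely generated over $A$, and let $J\subseteq P$ be an ideal containing $\q^t$, with $t\geq1$. The ring $P/\operatorname{ann}E$ is a finite product of local rings of dimension at most $d$ with residue field $k$. Hence $\ehk(J;E)$ is defined by the same limit, is additive, and vanishes when $E$ is a torsion $A$-module. If $r=\rank_AE$, then
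\begin{equation}\label{trivial bound}
\ehk(J;E)\leq\ehk(\q^t;E)=r\,\lambda(A/\q^t)\leq rt^d.
\end{equation}
For $f\in P$, let $\chi_E(f)$ be the characteristic polynomial of $f$ on $E\otimes_AK$. Its roots are integral over the normal domain $A$, so $\chi_E(f)\in A[X]$. Finally, let $\nu(E)$ be the $\q$-adic order of the nonzero ideal $\Fitt_r(E)\subseteq A$. It is $0$ if $E$ is free.

The next lemma is a version for characteristic polynomials of the congruences for discriminants and traces in \cite[Lemma~3.3]{PS} and \cite[Proposition~D]{CoxSteib}.

\begin{Lemma}\label{lem charpoly}
Let $E$ and $E'$ be $P$-modules, finitely generated over $A$, such that $E/\q^LE\cong E'/\q^LE'$ as $P$-modules for some $L>\nu(E)$. Then $\rank_AE'\leq\rank_AE$. If the ranks are equal, then $\chi_E(f)\equiv\chi_{E'}(f)$ modulo $\q^{L-\nu(E)}$ for all $f\in P$.
\end{Lemma}

\begin{proof}
Let $r=\rank_AE$. Choose generators $g_1,\dots,g_\mu$ of $E$ over $A$, and elements $g'_i\in E'$ corresponding to them modulo $\q^L$. The $g_i'$ generate $E'$ by Nakayama's lemma. There is a $\mu\times(\mu-r)$ matrix $V$ whose columns are relations on the $g_i$ and which has a maximal minor $a$ of order $\nu(E)$. After renumbering, $a$ comes from the last $\mu-r$ rows. (If $\mu=r$, then $a=1$.) Thus $g_1,\dots,g_r$ is a basis of $E\otimes K$.

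A relation on the $g_i$ holds for the $g_i'$ modulo $\q^LE'$. So there is a matrix $V'\equiv V \pmod{\q^L}$ of relations on the $g_i'$. Its corresponding minor $a'$ is congruent to $a$, hence nonzero. Therefore $g_1',\dots,g_r'$ span $E'\otimes K$, which proves the first claim.

Suppose that the ranks are equal. Let $F$ be a $\mu\times r$ matrix over $A$ expressing $fg_1,\dots,fg_r$ in terms of the $g_i$. We can choose the analogous matrix $F'$ for $E'$ with $F'\equiv F\pmod{\q^L}$. Let $D$ consist of the first $r$ columns of the $\mu\times\mu$ identity matrix. Subtracting $K$-linear combinations of columns of $V$ clears the last $\mu-r$ rows of $F$, and leaves the matrix of $f$ in the basis $g_1,\dots,g_r$. Hence
\[
\det(XD-F\mid V)=a\,\chi_E(f),\qquad\text{and likewise}\qquad\det(XD-F'\mid V')=a'\chi_{E'}(f).
\]
It follows that $a(\chi_E(f)-\chi_{E'}(f))\equiv0\pmod{\q^L}$. We conclude because the $\q$-adic order is a valuation.
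\end{proof}

We also need the classical continuity of roots, in the following form.

\begin{Lemma}\label{lem roots}
Let $v$ be a discrete valuation of a field, and let $\rho\geq0$ be rational. Let $g=\prod_{i=1}^r(X-\alpha_i)$ and $g'=\prod_{i=1}^r(X-\alpha_i')$, where all roots have nonnegative value. If every coefficient of $g-g'$ has value at least $r\rho$, then there is a permutation $\sigma$ with $v(\alpha_i-\alpha'_{\sigma(i)})\geq\rho$ for all $i$.
\end{Lemma}

\begin{proof}
After extending the field, choose $\pi$ with $v(\pi)=\rho$. The discs $\{\beta\mid v(\beta-\alpha)\geq\rho\}$ with $v(\alpha)\geq0$ partition the valuation ring. It is enough to show that each of them contains equally many roots of $g$ and of $g'$, counted with multiplicity.

Put $G=g(\alpha+\pi X)$ and $G'=g'(\alpha+\pi X)$, and let $w$ denote the least value of a coefficient of a polynomial. Then $w(G-G')\geq r\rho$. By Gauss's lemma,
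\[
w(G)=\sum_i\min\{v(\alpha-\alpha_i),\rho\}\leq r\rho,
\]
and the number of roots of $g$ in the disc is the largest $j$ such that the coefficient of $X^j$ in $G$ has value $w(G)$. The same holds for $G'$. If $w(G)<r\rho$ or $w(G')<r\rho$, then $w(G)=w(G')$ and this value is attained in the same degrees, so the two numbers agree. Otherwise both numbers equal $r$.
\end{proof}

The following estimate is the source of all our results.

\begin{Theorem}\label{thm comparison}
Let $E$ and $E'$ be $P$-modules, finitely generated of the same rank $r\geq1$ over $A$. Let $L\geq1$, and assume that $\chi_E(f)\equiv\chi_{E'}(f)\pmod{\q^L}$ for all $f\in P$. Then, for every ideal $J\subseteq P$ containing $\q^t$,
\[
|\ehk(J;E)-\ehk(J;E')|\leq s\,r^3\,3^{r^2-1}\cdot\frac{t+d-1}{L}\cdot\bigl(\ehk(J;E)+\ehk(J;E')\bigr).
\]
\end{Theorem}

\begin{proof}
\emph{Step 1: splitting into sheets.}
Choose a finite extension $K'$ of $K$ over which the commuting operators $Z_1,\dots,Z_s$ are simultaneously triangularizable, both on $E\otimes_AK'$ and on $E'\otimes_AK'$. The diagonal entries define $A$-algebra maps
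\[
\varphi_1,\dots,\varphi_r,\ \varphi_1',\dots,\varphi_r'\colon P\longrightarrow B,
\]
where $B$ is the integral closure of $A$ in $K'$. The ring $B$ is a local domain with residue field $k$, finite over $A$. We have $\chi_E(f)=\prod_i(X-\varphi_i(f))$, and similarly for $E'$. Put $J_i=\varphi_i(J)B$ and $J_i'=\varphi_i'(J)B$.

Intersect the invariant flag of $E\otimes_AK'$ with the image of $E\otimes_AB$. We get a filtration whose $i$-th factor is isomorphic to a nonzero ideal of $B$, with $P$ acting through $\varphi_i$. On the other hand, a $K$-basis of $K'$ contained in $B$ gives a $P$-linear map $E^{\oplus[K':K]}\to E\otimes_AB$ whose kernel and cokernel are $A$-torsion. The same applies to $E'$. By additivity,
\begin{equation}\label{sheets}
[K':K]\,\ehk(J;E)=\sum_{i=1}^r\ehk(J_i;B),\qquad[K':K]\,\ehk(J;E')=\sum_{i=1}^r\ehk(J'_i;B).
\end{equation}

\emph{Step 2: matching the sheets at a valuation.}
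Let $\Omega=\{1,\dots,r\}^2$, and for $(i,l)\in\Omega$ set
\[
\fa_{(i,l)}=\bigl(\varphi_i(Z_j)-\varphi'_l(Z_j)\mid 1\leq j\leq s\bigr)\subseteq B.
\]
We use the notation of Section~\ref{sec lengths} for this family. The maps $\varphi_i$ and $\varphi_l'$ agree modulo $\fa_{(i,l)}$, so
\begin{equation}\label{agree}
J_i^{[q]}+\fa_{(i,l)}^{[q]}=(J'_l)^{[q]}+\fa_{(i,l)}^{[q]}\qquad\text{for all }q.
\end{equation}
Call $U\subseteq\Omega$ \emph{blocking} if it meets the graph of every permutation of $\{1,\dots,r\}$. We claim that, for blocking $U$, the ideal $\fa_U^r$ is contained in the integral closure of $\q^LB$.

By the valuative criterion \cite[Theorem~6.8.3]{HS}, it suffices to show that $v(\fa_U)\geq\rho:=Lv(\q)/r$ for each discrete valuation $v$ of $K'$ that is nonnegative on $B$. If $\fa_{(i,l)}\neq0$, the linear forms $f\in\sum_jkZ_j$ with $v(\varphi_i(f)-\varphi_l'(f))>v(\fa_{(i,l)})$ form a proper $k$-subspace. As $k$ is infinite, some $f$ satisfies
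\[
v(\varphi_i(f)-\varphi_l'(f))=v(\fa_{(i,l)})\qquad\text{for all }(i,l)\in\Omega.
\]
Lemma~\ref{lem roots}, applied to $\chi_E(f)$ and $\chi_{E'}(f)$, gives a permutation $\sigma$ with $v(\fa_{(i,\sigma(i))})\geq\rho$ for all $i$. One of the pairs $(i,\sigma(i))$ lies in $U$, and the claim follows.

Consequently there is $n_0$ such that $\fa_U^{r(n+n_0)}\subseteq\q^{Ln}B$ for all $n\geq0$ and all blocking $U$. By the pigeonhole principle on monomials, $\q^{(t+d-1)q}\subseteq(\q^t)^{[q]}$. Thus, for blocking $U$,
\begin{equation}\label{nilpotent}
\fa_U^{m_q}\subseteq(\q^t)^{[q]}B,\qquad\text{where }\ m_q=r\left(\left\lceil\frac{(t+d-1)q}{L}\right\rceil+n_0\right).
\end{equation}

\emph{Step 3: inclusion--exclusion.}
Fix $q$, and let $M=\bigoplus_iB/J_i^{[q]}$ and $M'=\bigoplus_iB/(J_i')^{[q]}$. Expand $\lambda(M)$ and $\lambda(M')$ by Proposition~\ref{prop IE}(1).

If $U$ is not blocking, then $\Omega\smallsetminus U$ contains the graph of a permutation. By \eqref{agree}, the $B$-modules $M/\fb_{\Omega\smallsetminus U}M$ and $M'/\fb_{\Omega\smallsetminus U}M'$ are isomorphic, so $U$ contributes equally to the two expansions.

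If $U$ is blocking, then $U\neq\emptyset$, and $\fa_U^{m_q}$ kills $M$ and $M'$ by \eqref{nilpotent}. Hence Proposition~\ref{prop IE}(2) applies to their quotients. Since $\sum_{U\subseteq\Omega}|U|2^{|U|-1}=r^23^{r^2-1}$, we obtain
\[
|\lambda(M)-\lambda(M')|\leq r^2\,3^{r^2-1}\,\frac{s\,m_q}{q}\,\bigl(\lambda(M)+\lambda(M')\bigr).
\]
Divide by $[K':K]\,q^d$ and let $q\to\infty$. Then $m_q/q\to r(t+d-1)/L$, and \eqref{sheets} gives the assertion.
\end{proof}

The numbers $[K':K]$ and $n_0$ depend on the modules, but they disappear in the last step. This is why the estimate is uniform.

\section{Stability of Hilbert--Kunz multiplicity}\label{sec HK}

\subsection{Rings with the same truncation}
Let $(R,\m)$ and $(S,\n)$ be local rings of dimension $d\geq1$, and let $\theta\colon R/\m^N\to S/\n^N$ be a ring isomorphism. For an ideal $I\supseteq\m^N$, denote by $I^\theta\supseteq\n^N$ the corresponding ideal of $S$. We first place the two rings in the setting of Section~\ref{sec comparison}.

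\begin{Setup}\label{setup}
Complete both rings and choose a coefficient field $k_0$ of $R$. Every field of characteristic $p$ is $0$-smooth over $\mathbb F_p$ \cite[Theorem~26.9]{Matsumura}, so the map $k_0\to S/\n^N$ induced by $\theta$ lifts to a coefficient field of $S$. Now take completed tensor products with an algebraic closure $k$ of $k_0$. These operations preserve dimensions, colengths, multiplicities and the Cohen--Macaulay property. So, in statements about Hilbert--Kunz multiplicities, we may assume that $R$ and $S$ are complete with algebraically closed coefficient field $k$, and that $\theta$ is $k$-linear.

Let $\ul y=y_1,\dots,y_d$ generate a minimal reduction of $\m$, and put $\ell=\lambda(R/(\ul y))$. Then $\m^\ell\subseteq(\ul y)$. Put $s=\ell-1$, and let $z_1,\dots,z_s\in\m$ lift a basis of $\m/(\ul y)$. These choices involve only $R$.

Assume that $N>\ell$, and let $y_i',z_j'\in S$ correspond to $y_i,z_j$ under $\theta$. Since $\n^\ell\subseteq(\ul y')+\n^N$, Nakayama's lemma gives $\n^\ell\subseteq(\ul y')$, and so $S/(\ul y')\cong R/(\ul y)$. Sending $Y_i,Z_j$ to $y_i,z_j$, respectively to $y_i',z_j'$, we present $R$ and $S$ as quotients of $P$ that are finite over $A$. These presentations are compatible with $\theta$. For $L=\lfloor N/\ell\rfloor$ we have $\m^N\subseteq\q^LR$ and $\n^N\subseteq\q^LS$. Hence
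\[
R/\q^LR\cong S/\q^LS\qquad\text{as $P$-modules.}
\]
If $\m^t\subseteq I$ with $1\leq t\leq N$, then the preimage $J$ of $I$ in $P$ contains $\q^t$, and $JR=I$ and $JS=I^\theta$.
\end{Setup}

\begin{Theorem}\label{thm CM}
Let $R$ and $S$ be Cohen--Macaulay local rings of dimension $d\geq1$, and let $\theta\colon R/\m^N\to S/\n^N$ be an isomorphism with $N>e=\eh(R)$. Then $\eh(S)=e$. For every ideal $I\supseteq\m^t$ with $1\leq t\leq N$,
\[
|\ehk(I)-\ehk(I^\theta)|\leq e^5\,3^{e^2}\cdot\frac{t+d-1}{N}\cdot\bigl(\ehk(I)+\ehk(I^\theta)\bigr).
\]
In particular, $|\ehk(R)-\ehk(S)|\leq 2d\,e^6\,3^{e^2}/N$.
\end{Theorem}

\begin{proof}
In Setup~\ref{setup} we have $\ell=e$, because $R$ is Cohen--Macaulay. The sequence $\ul y'$ is a system of parameters of colength $e$ in $S$. Thus $\eh(S)\leq e<N$, and $\eh(S)=e$ by symmetry. Both rings are free of rank $e$ over $A$. By Lemma~\ref{lem charpoly}, Theorem~\ref{thm comparison} applies with $r=e$, $s=e-1$ and $L=\lfloor N/e\rfloor\geq N/(2e)$. This gives the first estimate, since $2(e-1)e^4\,3^{e^2-1}\leq e^5\,3^{e^2}$. For the second, take $I=\m$ and $t=1$, and note that both Hilbert--Kunz multiplicities are at most $e$.
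\end{proof}

Without the Cohen--Macaulay assumption the multiplicity can drop (Example~\ref{ex drop}). When it does not, the same rate holds.

\begin{Theorem}\label{thm general}
Let $R$ be a local ring of dimension $d\geq1$. There are $C$ and $N_0$ with the following property. If $S$ is a local ring of dimension $d$ and $\theta\colon R/\m^N\to S/\n^N$ is an isomorphism with $N\geq N_0$, then $\eh(S)\leq\eh(R)$. If equality holds, then
\[
|\ehk(I)-\ehk(I^\theta)|\leq\frac{C\,t^{d+1}}{N}\qquad\text{for all }I\supseteq\m^t,\ 1\leq t\leq N.
\]
\end{Theorem}

\begin{proof}
Use Setup~\ref{setup}, and choose $b$ with $\m^{b+1}=(\ul y)\m^b$. If $N>b+1$, then $\n^{b+1}=(\ul y')\n^b$ by Nakayama's lemma. Hence $\rank_AR=\eh(R)$ and $\rank_AS=\eh(S)$. Take $N_0>\max\{\ell,b+1\}$ so large that $\lfloor N/\ell\rfloor-\nu(R)\geq N/(2\ell)$ for all $N\geq N_0$. The assertions now follow from Lemma~\ref{lem charpoly}, Theorem~\ref{thm comparison} and \eqref{trivial bound}.
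\end{proof}

\subsection{Perturbations in arbitrary local rings}
Let $(R,\m)$ be a local ring with a system of parameters $\ul x,\ul y=x_1,\dots,x_c,y_1,\dots,y_d$, where $d\geq1$. We write $\ul\delta\in\m^N$ if all of $\delta_1,\dots,\delta_c$ lie in $\m^N$, and we put $R_{\ul\delta}=R/(\ul x+\ul\delta)$. We always take $N$ so large that $\m^N\subseteq\m(\ul x,\ul y)$. Then $(\ul x+\ul\delta,\ul y)=(\ul x,\ul y)$, so $\dim R_{\ul\delta}=d$. For an $\m$-primary ideal $I$, consider the Euler characteristic of Koszul homology
\[
h(I,\ul\delta)=\sum_{i\geq0}(-1)^i\ehk\bigl(I;H_i(\ul x+\ul\delta;R)\bigr),
\]
where all multiplicities are normalized by $q^d$.

We use the following theorem of Serre \cite[Chapter~IV, Appendix~II]{Serre}; see also \cite[Section~4.7]{BH}. If $\ul z$ generates an ideal primary to the maximal ideal of a local ring $D$, then $\chi_1(\ul z;D)=\sum_{i\geq1}(-1)^{i-1}\lambda(H_i(\ul z;D))$ is nonnegative, and it vanishes if and only if $H_1(\ul z;D)=0$. By additivity,
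\[
\ehk(I;R_{\ul\delta})-h(I,\ul\delta)=\sum_\p\chi_1(\ul x+\ul\delta;R_\p)\,\ehk(I;R/\p),
\]
where $\p$ runs over the primes containing $\ul x+\ul\delta$ with $\dim R/\p=d$. Therefore
\begin{equation}\label{serre}
\ehk(I;R_{\ul\delta})\geq h(I,\ul\delta),\quad\text{with equality if and only if }\dim H_1(\ul x+\ul\delta;R)<d.
\end{equation}

The Euler characteristic turns out to be continuous with no hypothesis at all. Part (2) of the next proposition is known \cite{SrinivasTrivedi,CoxSteib}, and is included because the same setup proves it.

\begin{Proposition}\label{prop euler}
There are $C$ and $N_0$ such that, for all $N\geq N_0$ and $\ul\delta\in\m^N$:
\begin{enumerate}
\item $|h(I,\ul\delta)-h(I,0)|\leq C\,t^{d+1}/N$ for every $t$ and every $\m$-primary ideal $I\supseteq\m^t$;
\item $\ehk((\ul x,\ul y);R_{\ul\delta})\leq\ehk((\ul x,\ul y);R_0)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
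By flat base change we may assume that $R$ is complete with algebraically closed coefficient field $k$. Write $R=Q/\mathfrak c$, where $Q=k[[\ul X,\ul Y,W_1,\dots,W_n]]$ and $\ul X,\ul Y$ map to $\ul x,\ul y$. As $\mathfrak c+(\ul X,\ul Y)$ has finite colength, there are $w_1,\dots,w_n\in\mathfrak c$ such that $\ul X,\ul Y,\ul w$ is a system of parameters of $Q$. Then $\widetilde R=Q/(\ul w)$ is a complete intersection with system of parameters $\ul X,\ul Y$, and it maps onto $R$. Truncating a free resolution gives an exact sequence
\[
0\to G_{c+d}\to\cdots\to G_0\to R\to0
\]
of $\widetilde R$-modules in which each $G_i$ is maximal Cohen--Macaulay or zero.

Let $\widetilde\m$ be the maximal ideal of $\widetilde R$, and choose $\ell$ with $\widetilde\m^\ell\subseteq(\ul X,\ul Y)$. Put $A=k[[\ul Y]]$, and let $P$ be the polynomial ring $A[\ul X,\ul W]$. Suppose that $N>\ell$, lift $\ul\delta$ to $\widetilde\m^N$, and set $L=\lfloor(N-1)/\ell\rfloor$. For $1\leq j\leq L$ we have $\widetilde\m^N\subseteq\widetilde\m(\ul X,\q^j)$. So Nakayama's lemma gives
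\begin{equation}\label{same ideal}
(\ul X+\ul\delta,\q^j)\widetilde R=(\ul X,\q^j)\widetilde R\qquad(1\leq j\leq L).
\end{equation}
The case $j=1$ shows that $\ul X+\ul\delta,\ul Y$ is a regular sequence on each nonzero $G_i$. Hence $E_{i,\ul\delta}=G_i/(\ul X+\ul\delta)G_i$ is a free $A$-module of rank $\lambda(G_i/(\ul X,\ul Y)G_i)$, and the complex $E_{\bullet,\ul\delta}$ has homology $H_\bullet(\ul x+\ul\delta;R)$.

Let $J$ be the preimage of $I$ in $P$. It contains $\q^t$. Since $P\to R/\m^{t+1}$ is onto, we have $I=JR+\m^{t+1}$, and so $I=JR$. By additivity,
\[
h(I,\ul\delta)=\sum_i(-1)^i\ehk(J;E_{i,\ul\delta}).
\]
By \eqref{same ideal}, the $P$-modules $E_{i,\ul\delta}$ and $E_{i,0}$ agree modulo $\q^L$. Lemma~\ref{lem charpoly}, Theorem~\ref{thm comparison} and \eqref{trivial bound}, applied for each $i$, now give (1).

The modules $R_{\ul\delta}$ and $R_0$ also agree modulo $\q^L$, and the two sides of (2) are their ranks over $A$. Thus (2) follows from Lemma~\ref{lem charpoly} once $L>\nu(R_0)$.
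\end{proof}

\begin{Theorem}\label{thm iff}
Let $(R,\m)$ be a local ring, and let $\ul x$ be part of a system of parameters with $d=\dim R/(\ul x)\geq1$. The following are equivalent.
\begin{enumerate}
\item $\dim H_1(\ul x;R)<d$.
\item There are $C$ and $N_0$ such that $|\ehk(I;R_{\ul\delta})-\ehk(I;R_0)|\leq C\,t^{d+1}/N$ for all $N\geq N_0$, all $\ul\delta\in\m^N$, all $t$, and all $\m$-primary $I\supseteq\m^t$.
\item For some $\m$-primary ideal $I$, the function $\ul\delta\mapsto\ehk(I;R_{\ul\delta})$ is $\m$-adically continuous at $0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume (1), and put $I_0=(\ul x,\ul y)$. This ideal extends to a parameter ideal of $R_{\ul\delta}$, so $h(I_0,\ul\delta)$ is an integer. By Proposition~\ref{prop euler}(1), it equals $h(I_0,0)$ for all $\ul\delta\in\m^N$ once $N$ is large. Then \eqref{serre} and Proposition~\ref{prop euler}(2) give
\[
h(I_0,\ul\delta)\leq\ehk(I_0;R_{\ul\delta})\leq\ehk(I_0;R_0)=h(I_0,0)=h(I_0,\ul\delta).
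\]
By \eqref{serre} we get $\dim H_1(\ul x+\ul\delta;R)<d$, and hence $\ehk(I;R_{\ul\delta})=h(I,\ul\delta)$ for every $I$. So (2) follows from Proposition~\ref{prop euler}(1). Clearly (2) implies (3).

Assume (3). For every $N$ there is $\ul\delta_N\in\m^N$ such that $\ul x+\ul\delta_N$ is filter regular. Indeed, by the coset form of prime avoidance \cite[Theorem~124]{Kaplansky}, we can choose each entry in $x_i+\m^N$ outside the nonmaximal associated primes of the quotient by the preceding entries. Then $H_1(\ul x+\ul\delta_N;R)$ has finite length. Since $d\geq1$, we obtain from \eqref{serre} and Proposition~\ref{prop euler}(1) that
\[
\ehk(I;R_0)=\lim_{N\to\infty}\ehk(I;R_{\ul\delta_N})=\lim_{N\to\infty}h(I,\ul\delta_N)=h(I,0).
\]
Now (1) follows from \eqref{serre}.
\end{proof}

For an arbitrary sequence $\ul x$ in $\m$, condition (1) makes $\ul x$ regular in $R_\p$ for each prime $\p\supseteq(\ul x)$ with $\dim R/\p=d$. It therefore forces $\ul x$ to be part of a system of parameters, and Theorem~\ref{thm iff} covers every sequence allowed in \cite[Theorem~A.2]{CoxSteib}.

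\begin{Example}\label{ex drop}
Let $R=k[[u,v,w]]/(uv,uw)$ and $x=v$. Then $d=1$, and $H_1(x;R)=(u)$ has dimension one. The ring $R/(v)=k[[u,w]]/(uw)$ has Hilbert--Samuel and Hilbert--Kunz multiplicity $2$. For $R/(v+u^N)=k[[u,w]]/(u^{N+1},uw)$, both are equal to $1$ for every $N$.
\end{Example}

\subsection{Two consequences of uniformity}
For a fixed ring it is well known that $q^{-d}\lambda(R/\m^{[q]})=\ehk(R)+O(1/q)$ \cite{Monsky}. For complete intersections we can make the constant independent of the equations and of $p$. The proof adjoins roots of the equations, a construction that is also combined with continuity in \cite[Theorem~B]{CoxSteib}.

\begin{Corollary}\label{cor CI}
Let $(R,\m)$ be a complete intersection of dimension $d\geq1$, embedding dimension $n$ and multiplicity $e$. Then, for every $q$,
\[
\left|\frac{\lambda(R/\m^{[q]})}{q^d}-\ehk(R)\right|\leq\frac{2n\,e^6\,3^{e^2}}{q}.
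\]
\end{Corollary}

\begin{proof}
Both terms on the left lie between $0$ and $e$, so we may assume that $q>e$. We may also assume that $R=Q/(f_1,\dots,f_c)$, where $(Q,\m_Q)$ is complete and regular of dimension $n=d+c$. Consider
\[
R'=R[[T_1,\dots,T_c]]\qquad\text{and}\qquad S=Q[[T_1,\dots,T_c]]/(f_1-T_1^q,\dots,f_c-T_c^q).
\]
These rings are Cohen--Macaulay of dimension $n$, and they agree modulo the $q$-th powers of their maximal ideals. Moreover, $\eh(R')=e$ and $\ehk(R')=\ehk(R)$.

The ring $(S,\n)$ is free of rank $q^c$ over $Q$, and $\n^{[qq']}=(\m_Q^{[q]},\ul f)^{[q']}S$ for every power $q'$ of $p$. By flatness of Frobenius on $Q$, we have $\lambda(S/\n^{[qq']})=q^c(q')^n\lambda(R/\m^{[q]})$. Hence $\ehk(S)=q^{-d}\lambda(R/\m^{[q]})$. Now apply Theorem~\ref{thm CM} with $N=q$.
\end{proof}

Since $n\leq d+e-1$, the constant is bounded in terms of $d$ and $e$. Independence of the characteristic also reduces the existence of limit Hilbert--Kunz multiplicities of hypersurfaces over $\mathbb Q$ to the case of isolated singularities.

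\begin{Corollary}\label{cor limit}
Fix $n\geq2$. For nonzero $f\in\mathbb Z[z_1,\dots,z_n]$ with $f(0)=0$, put $a_p(f)=\ehk(\mathbb F_p[[\ul z]]/(f))$. If $\lim_{p\to\infty}a_p(f)$ exists whenever $f$ has finitely many complex critical points, then it exists for all $f$.
\end{Corollary}

\begin{proof}
Let $e$ be the order of $f$, let $N>\deg f$, and put $f_N=f+\sum_iz_i^N$. The partial derivatives of $f_N$ have leading forms $Nz_i^{N-1}$, so they have finitely many common zeros. For all large $p$, Theorem~\ref{thm CM} gives $|a_p(f)-a_p(f_N)|\leq C/N$ with $C=2(n-1)e^6\,3^{e^2}$. Hence $\limsup_pa_p(f)-\liminf_pa_p(f)\leq2C/N$. Let $N\to\infty$.
\end{proof}

\section{Stability of F-rationality}\label{sec Frat}

We now pass from Hilbert--Kunz multiplicities to signatures, and complete the proofs of Theorems~\ref{thmA} and~\ref{thmB}.

\begin{Definition}[\cite{HY,SmirnovTucker}]\label{def sig}
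Let $(R,\m)$ be a Cohen--Macaulay local ring with a system of parameters $\ul y$. Its \emph{F-rational signature} and \emph{relative F-rational signature} are
\[
\rsig(R)=\inf_I\bigl(\ehk((\ul y))-\ehk(I)\bigr),\qquad
\csig(R)=\inf_I\frac{\ehk((\ul y))-\ehk(I)}{\lambda(I/(\ul y))},
\]
where $I$ runs over the ideals with $(\ul y)\subsetneq I\subseteq(\ul y):\m$.
\end{Definition}

Neither number depends on $\ul y$; see \cite{HY} and \cite[Section~3]{SmirnovTucker}. Recall that $R$ is \emph{F-rational} if its parameter ideals are tightly closed. If $\rsig(R)>0$, then $R$ is F-rational, and the converse holds when $R$ is excellent \cite[Theorem~4.1]{HY}. For Gorenstein rings both numbers equal the F-signature.

Extending the residue field enlarges the set of ideals in Definition~\ref{def sig}. For this reason we need a system of parameters of bounded colength in $R$ itself.

\begin{Lemma}\label{lem sop}
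A Cohen--Macaulay local ring $(R,\m,k)$ of dimension $d\geq1$ and multiplicity $e$ has a system of parameters $\ul y$ with $\lambda(R/(\ul y))\leq\tau$, where $\tau$ is as in \eqref{constants}.
\end{Lemma}

\begin{proof}
If $k$ is infinite, take a minimal reduction of $\m$. Let $k$ be finite, and put $G=\gr_\m(R)$. As $R$ is formally equidimensional, $G$ is equidimensional \cite[Proposition~5.4.8]{HS}. So the reduced projective scheme $V_0$ underlying $\Proj(G\otimes_k\overline k)$ has pure dimension $d-1$ and degree at most $e$.

Put $D_i=e^{2^i}$. Suppose that $0\leq i<d$ and that forms $f_1,\dots,f_i\in G$ cut out a closed subset $V_i\subseteq V_0$ of pure dimension $d-1-i$ and degree at most $D_i$. Then $V_i$ has at most $D_i$ irreducible components. The extension $k'$ of $k$ of degree $D_i$ has more than $D_i$ elements, so some linear form in $G\otimes_kk'$ vanishes on none of these components. Its conjugates have the same property, because the Galois group permutes the components. Let $f_{i+1}\in G$ be its norm, a form of degree $D_i$. Then $V_{i+1}=V_i\cap\{f_{i+1}=0\}$ is empty if $i=d-1$. Otherwise it has pure dimension $d-2-i$, and degree at most $D_i^2=D_{i+1}$ by B\'ezout's theorem.

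We obtain a homogeneous system of parameters $f_1,\dots,f_d$ of $G$. Let $y_i\in R$ have initial form $f_i$, and put $D=D_0\cdots D_{d-1}$. The elements $y_i^{D/D_{i-1}}$ generate a reduction of $\m^D$. Comparing multiplicities shows that $(\ul y)$ has multiplicity $eD=e^{2^d}$. This is also its colength, as $R$ is Cohen--Macaulay.
\end{proof}

\begin{Theorem}\label{thm signature}
Let $(R,\m)$ and $(S,\n)$ be Cohen--Macaulay local rings of dimension $d\geq1$ with $R/\m^N\cong S/\n^N$, and let $e=\eh(R)$.
\begin{enumerate}
\item If $N>\tau$, then $|\Phi(R)-\Phi(S)|\leq C(d,e)/N$ for $\Phi=\ehk,\rsig,\csig$.
\item If $R$ is excellent and F-rational and $N>C(d,e)/\rsig(R)$, then $S$ is F-rational.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) For $\ehk$ this follows from Theorem~\ref{thm CM}, since $\tau\geq e$. For the signatures, let $\theta$ be the isomorphism, choose $\ul y$ as in Lemma~\ref{lem sop}, and let $\ul y'$ be a corresponding sequence in $S$. We have $\m^\tau\subseteq(\ul y)$, and so $\n^\tau\subseteq(\ul y')$ by Nakayama's lemma. Thus $\ul y'$ is a system of parameters, and $\theta$ induces $R/(\ul y)\cong S/(\ul y')$. Both rings are Cohen--Macaulay, so
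\[
\ehk((\ul y))=\lambda(R/(\ul y))=\lambda(S/(\ul y'))=\ehk((\ul y'))\leq\tau.
\]
The map $I\mapsto I^\theta$ is a bijection between the ideals that occur in Definition~\ref{def sig} for $\ul y$ and for $\ul y'$, and $\lambda(I/(\ul y))=\lambda(I^\theta/(\ul y'))\geq1$. For each such ideal, Theorem~\ref{thm CM} with $t=\tau$ gives
\[
|\ehk(I)-\ehk(I^\theta)|\leq e^5\,3^{e^2}\cdot\frac{\tau+d-1}{N}\cdot2\tau=\frac{C(d,e)}N.
\]
Taking infima proves (1).

(2) We have $0<\rsig(R)\leq\tau$, so $N>C(d,e)/\tau\geq\tau$. By (1), $\rsig(S)\geq\rsig(R)-C(d,e)/N>0$.
\end{proof}

\begin{Corollary}\label{cor perturbation}
Let $(R,\m)$ be a Cohen--Macaulay local ring, and let $\ul x$ be a regular sequence such that $R/(\ul x)$ has dimension $d\geq1$ and multiplicity $e$. Let $\ul\delta\in\m^N$. If $N>\tau$, then $\ul x+\ul\delta$ is a regular sequence and
\[
|\Phi(R/(\ul x))-\Phi(R/(\ul x+\ul\delta))|\leq C(d,e)/N\qquad\text{for }\Phi=\ehk,\rsig,\csig.
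\]
If $R/(\ul x)$ is excellent and F-rational and $N>C(d,e)/\rsig(R/(\ul x))$, then $R/(\ul x+\ul\delta)$ is F-rational.
\end{Corollary}

\begin{proof}
As in the previous proof, $N>\tau$ in both cases. By Lemma~\ref{lem sop} we can extend $\ul x$ to a system of parameters $\ul x,\ul y$ with $\m^\tau\subseteq(\ul x,\ul y)$. Then $\m^N\subseteq\m(\ul x,\ul y)$, so $(\ul x+\ul\delta,\ul y)=(\ul x,\ul y)$. Hence $\ul x+\ul\delta$ is a regular sequence, and $R/(\ul x+\ul\delta)$ is Cohen--Macaulay of dimension $d$. Since $(\ul x)+\m^N=(\ul x+\ul\delta)+\m^N$, Theorem~\ref{thm signature} applies.
\end{proof}

The family used in \cite[Examples~4.1 and~4.2]{PS} to rule out local constancy also shows that our bounds have the right order.

\begin{Example}\label{ex sharp}
For $N\geq2$, the ring $R_N=k[[u,v,w]]/(uv+w^N)$ has $d=e=2$. It is known that $\ehk(R_N)=2-1/N$ \cite{Conca} and that its F-signature is $1/N$ \cite[Example~18]{HL}. For $k[[u,v,w]]/(uv)$ the two values are $2$ and $0$. So the error $O(1/N)$ cannot be replaced by $o(1/N)$ for any of the three invariants, even at one fixed reduced hypersurface.

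Moreover, $R_N$ is F-rational, and adding $-w^N$ to its equation destroys this property. That perturbation has order $N=1/\rsig(R_N)$. Hence the threshold in Corollary~\ref{cor perturbation} is optimal up to the constant.
\end{Example}

\section{Comments and further questions}

We do not expect the constant $C(d,e)$ to be close to optimal. The factor $3^{e^2}$ comes from estimating the terms of Proposition~\ref{prop IE} one at a time, with no cancellation.

\begin{Question}
Does Theorem~\ref{thmA} hold with a constant that is polynomial in $d$ and $e$?
\end{Question}

In Example~\ref{ex sharp}, the fixed hypersurface at which the rate $1/N$ is attained is not normal.

\begin{Question}
Fix $R$ and $\ul x$ as in Theorem~\ref{thmA}, and assume that $R/(\ul x)$ is excellent and normal. Is the error $O(1/N^2)$, with a constant depending on $R$ and $\ul x$?
\end{Question}

Finally, the proof of Corollary~\ref{cor CI} realizes a single normalized value of the Hilbert--Kunz function as the Hilbert--Kunz multiplicity of a perturbation. We know how to do this only for complete intersections.

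\begin{Question}
Is $q\,\bigl|q^{-d}\lambda(R/\m^{[q]})-\ehk(R)\bigr|$ bounded in terms of $d$ and $\eh(R)$ for all $d$-dimensional Cohen--Macaulay local rings of prime characteristic?
\end{Question}

\end{document}
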